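\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\def\cX{\mathcal X}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\cA{\mathcal A}
\def\cL{\mathcal L}
\def\K{\mathbb K}
\def\F{\mathbb F}

\title{Weierstrass semigroups on the Beelen--Montanucci curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Beelen--Montanucci curves $\cX_n$, with $n\ge3$ odd, are $\F_{q^{2n}}$-maximal, and $\cX_3$ is the Giulietti--Korchm\'aros curve. We determine the Weierstrass semigroup at every point of $\cX_n$, for all $q$ and all $n$. For $n\ge5$ only the semigroups at the $\F_{q^2}$-rational points were known. We find that for $n\ge 5$ exactly five semigroups occur if $q\ge3$, and exactly four if $q=2$. We also determine the Weierstrass points. They are all $\F_{q^{2n}}$-rational if and only if $n=3$ or $q=2$. Finally, we show that the generic semigroup of the Giulietti--Korchm\'aros curve has $2q^2-q$ minimal generators for $q\ge3$, which answers a question of Beelen and Montanucci.
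\end{abstract}

\noindent{\em Math.~Subj.~Class.:} Primary: 11G20. Secondary: 14H05, 14H55.

\section{Introduction}

Let $P$ be a point of a nonsingular projective curve of genus $g$. The pole orders at $P$ of the functions that are regular elsewhere form the \emph{Weierstrass semigroup} $H(P)\subseteq\mathbb N$. Its complement consists of $g$ numbers, the \emph{gaps} at $P$. All but finitely many points share one semigroup, called generic, and the exceptions are the \emph{Weierstrass points}. Over finite fields these semigroups enter both St\"ohr--Voloch theory and the bounds for algebraic geometry codes; see the survey \cite{survey}. They are known at every point for only a few maximal curves, among them the Hermitian curve \cite{GV}, the Suzuki curve \cite{BMZ} and Skabelund's cover of the latter \cite{BLM}.

Beelen and Montanucci \cite{BM1} solved the problem for the Giulietti--Korchm\'aros (GK) curve \cite{GK}. They proved that three semigroups occur and that the Weierstrass points are the $\F_{q^6}$-rational points. They left open the number of generators of the generic semigroup.

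The GK curve is the case $n=3$ of two families of $\F_{q^{2n}}$-maximal curves, where $n\ge3$ is odd. One is due to Garcia, G\"uneri and Stichtenoth \cite{GGS}. The other was constructed by Beelen and Montanucci \cite{BM2} and is given by
\begin{equation}\label{eq:curve}
\cX_n:\qquad x^{q+1}-y^{q+1}=1,\qquad z^m=y\,\frac{x^{q^2}-x}{x^{q+1}-1}=xy^{q^2}-x^{q^2}y,\qquad m=\frac{q^n+1}{q+1}.
\end{equation}
For $n\ge5$, Montanucci and Pallozzi Lavorante \cite{MP} computed $H(P)$ at the $q^3+1$ points of $\cX_n(\F_{q^2})$, which are the points that ramify over the Hermitian curve. They also showed that all $\F_{q^{2n}}$-rational points are Weierstrass points. Later work, such as \cite{LV,MW}, again concerns ramified points. To our knowledge $H(P)$ was not known at any other point of $\cX_n$ for $n\ge5$; compare \cite[Section 1]{survey}. Here we determine it at all points.

The answer needs some notation. Let $q$ be a power of the prime $p$, and put
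$$r=q^{n-2},\qquad s=\frac{q^{n-1}-1}{q^2-1},\qquad e=\frac{s-1}{q}.$$
We write $\chi(\cdot)$ for $1$ or $0$ according as the condition in brackets holds or not. Let $J_a$ be the unipotent Jordan block of size $a$ over $\F_p$. Let $\Sigma_k(a,b)$ be the sum of the sizes of the $k$ largest Jordan blocks of $J_a\otimes J_b$, with $\Sigma_k(a,b)=ab$ for $k\ge\min(a,b)$. These numbers are known explicitly; see Observation \ref{obs:kappa}. For $0\le\alpha,\beta\le q-1$ and $1\le\delta\le q-1$ define
\begin{equation}\label{eq:kappa}
\kappa=\kappa(\alpha,\beta,\delta)=\begin{cases}
\alpha-\Sigma_{q-\beta-\delta}(\alpha,q-\beta)+\Sigma_{q-\beta-\delta}(\alpha,q-\beta-1)&\text{if }\beta+\delta<q,\\
q-1-\kappa(q-1-\alpha,\,q-1-\beta,\,q-\delta)&\text{if }\beta+\delta\ge q,
\end{cases}
\end{equation}
and
$$E=E(\alpha,\beta,\delta)=\bigl(\delta-\chi(\delta\le\alpha)\bigr)s+\kappa e.$$
Finally, let $\cO_1$ be the set of poles of $z$ and $\cO_2$ its set of zeros, so that $\cX_n(\F_{q^2})=\cO_1\cup\cO_2$. Let $\cS$ be the set of affine points $(a,b,c)$ of $\cX_n$ with $(a:b)\in\mathbb P^1(\F_{q^{n-1}})\setminus\mathbb P^1(\F_{q^2})$. It has $(q^{n-1}-q^2)(q^n+1)$ elements, and none is $\F_{q^{2n}}$-rational, because $\gcd(n-1,2n)=2$.

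\begin{theorem}\label{main}
Let $q$ be a prime power, let $n\ge3$ be odd and let $P$ be any point of $\cX_n$.
\begin{itemize}
\item If $P\in\cO_1$, then $H(P)=\langle mq+i(q^2-q),\,q^n+1\mid i=0,\dots,s\rangle$.
\item If $P\in\cO_2$, then $H(P)=\langle mq,\,q^n+1-i\mid i=0,\dots,s\rangle$.
\item Otherwise $H(P)=\mathbb N\setminus G$, where $G$ is the set of all numbers
$$iM+(\alpha q+\beta)r+\gamma+1$$
with integers $i\ge0$, $\delta\ge1$, $0\le\alpha,\beta\le q-1$ and $\gamma\in I(\alpha,\beta,\delta)$ such that
$$i+\alpha(q-1)+\beta+\delta=q^2-1.$$
The number $M$ and the interval $I=I(\alpha,\beta,\delta)$ are as follows, with $\beta_0=\beta-q\chi(\alpha+\beta\ge q)$.
\end{itemize}
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l}
$P$ in & $M$ & $I$ for $\delta<q$ & $I$ for $\delta\ge q$\\ \hline
$\cX_n(\F_{q^{2n}})\setminus\cX_n(\F_{q^2})$ & $q^n+1$ & $\chi(\delta\le\alpha)+[0,E)$ & $[0,r)$\\
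$\cS$ & $q^n$ & $[\beta_0,\,\beta+E-\kappa)$ & $\beta_0+[0,\,r+1-q\chi(\alpha+\beta=q-1))$\\
the remaining points & $q^n$ & $[0,E)$ & $[0,r)$
\end{tabular}
\end{center}
\end{theorem}

The first two items are quoted from \cite[Theorem 1.1]{MP} for $n\ge5$ and from \cite[Proposition 6.2]{GK} for $n=3$. We prove the third. For $n=3$ we have $e=0$ and $\cS=\emptyset$, so $\kappa$ plays no role and we obtain the semigroups of \cite{BM1} in a new form. The conclusion of \cite{BM1} on Weierstrass points does not persist for larger $n$.

\begin{corollary}\label{cor:W}
The number of distinct Weierstrass semigroups on $\cX_n$ is three if $n=3$, four if $n\ge5$ and $q=2$, and five if $n\ge5$ and $q\ge3$. The set of Weierstrass points is $\cX_n(\F_{q^{2n}})$ in the first two cases and $\cX_n(\F_{q^{2n}})\cup\cS$ in the third.
\end{corollary}

Our description of the gaps has no repetitions. This makes it possible to settle the question from \cite{BM1}.

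\begin{corollary}\label{cor:gens}
For $q\ge3$ the generic Weierstrass semigroup of the GK curve has exactly $2q^2-q$ minimal generators, namely
\begin{align*}
&q^3+\alpha(q^4-q^3-q^2)+\beta(q^3-q), && 0\le\alpha\le q-1,\ \ 0\le\beta\le q-1,\\
&q^3-1+\alpha(q^4-q^2-1)+\beta(q^3-q), && 0\le\alpha\le q-2,\ \ 0\le\beta\le q-1.
\end{align*}
\end{corollary}

From \cite{BM1} we take the strategy of producing gaps from regular differentials and then counting them. Our functions $\zeta$, $\eta$ and $\phi^\alpha L$ are analogues of the functions $\tilde z_P$, $\tilde x_P$ and $h_s$ used there. The new ingredient is a plane curve that has contact of order at least $q^n$ with a projection of $\cX_n$ at $P$. For $n\ge5$ this curve has $e$ singular points, which supply further differentials and account for the term $\kappa e$.

Section \ref{sec:curve} introduces the plane curve, and Section \ref{sec:local} contains the computation at its singular points. Theorem \ref{main} is proved in Section \ref{sec:gaps}. The corollaries and an example follow in Section \ref{sec:cons}.

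\section{The Beelen--Montanucci curves}\label{sec:curve}

We work over $\K=\overline{\F}_q$. We will often use the relations
$$m=(q^2-q)s+1,\qquad s=qe+1,\qquad r=qs-e=(q-1)(s+e)+1.$$
Let $D$ be the sum of the $q+1$ points of $\cO_1$. The following facts are in \cite{BM2}; see also \cite[Section 2]{MP}. The genus of $\cX_n$ is $g(\cX_n)=(q-1)(q^{n+1}+q^n-q^2)/2$. The functions $x$ and $y$ have pole divisor $mD$, the function $z$ has pole divisor $(q^2-q)D$, and
\begin{equation}\label{eq:dz}
(dz)=\bigl((q^2-1)m-(q^2-q+1)\bigr)D.
\end{equation}

Write $w=z^m$. Put $\xi_i=(x^{q^i},y^{q^i})$ for even $i$ and $\xi_i=(y^{q^i},x^{q^i})$ for odd $i$. Let $\wedge$ denote the determinant of two vectors, and set $w_i=\xi_0\wedge\xi_i$. Then $w_0=0$, $w_1=1$, $w_2=w$ and
\begin{equation}\label{eq:wedge}
\xi_i\wedge\xi_j=(-1)^iw_{j-i}^{q^i}\qquad(i\le j).
\end{equation}
Cramer's rule gives $\xi_{i+2}=w^{q^i}\xi_{i+1}+\xi_i$. Applying this to either argument of $\xi_0\wedge\xi_{i+2}$ yields the first two equalities in
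\begin{equation}\label{eq:rec}
w_{i+2}=w^{q^i}w_{i+1}+w_i=ww_{i+1}^q+w_i^{q^2},\qquad w_{i+2}w_i^q-w_{i+1}^{q+1}=(-1)^{i+1}.
\end{equation}
The last equality follows from the first by induction. Likewise, for $i\ge1$, the function $w_i$ is a monic polynomial in $w$ of degree $(q^{i-1}-1)/(q-1)$. It lies in $\F_p[w^{q+1}]$ for odd $i$ and in $w\F_p[w^{q+1}]$ for even $i$. We may therefore define $F,h,A\in\F_p[u]$ by
$$w_n=F(w^{q+1}),\qquad w_{n-1}=w\,h(w^{q+1}),\qquad w_{n-2}=A(w^{q+1}).$$
Here $\deg F=s>\deg A$ and $\deg h=e$. We also put
$$B=uh^q,\qquad C=u^{s-e}h,\qquad R=uh^{q+1},$$
so that $\deg B=\deg C=s$.

\begin{lemma}\label{lem:poly}
We have $F=A+C=A^{q^2}+B$ and $FA^q=1+R$. The roots of $uh$ are simple, and none of them is a root of $F$.
\end{lemma}
\begin{proof}
The identities are \eqref{eq:rec} for $i=n-2$, since $(q+1)(s-e)=r+1$. The last one shows that $F$ and $A$ are coprime to $uh$. Differentiating it and using $F'=h^q$ gives $(uh)'=A^q$.
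\end{proof}

\subsection{A plane curve attached to a point}

Until the end of Section \ref{sec:gaps} we fix a point $P=(a,b,c)$ outside $\cX_n(\F_{q^2})$, so $c\ne0$. We identify the variable $u$ with the function $c^{q^n}z$ and put
$$u_0=c^{q^n+1}=w(P)^{q+1},\qquad t=u-u_0,\qquad\lambda=u_0^r.$$
By \eqref{eq:dz}, $t$ is a local parameter at $P$. We write $v$ for the valuation at $P$ and for its extension to $\K((t))$. To treat the three types of points together, we set
$$\varepsilon=\chi\bigl(P\in\cX_n(\F_{q^{2n}})\bigr),\qquad \sigma=\chi(P\in\cS).$$
Thus $M=q^n+\varepsilon$. The point $P$ lies in $\cS$ exactly when $w_{n-1}(P)=0$, so $v(h)=\sigma$ by Lemma \ref{lem:poly}. If $\sigma=1$, then $n\ge5$, $e\ge1$ and $r\ge q^3$.

Define functions on $\cX_n$ by
$$X=a^{q^n}x-b^{q^n}y,\qquad Y=a^rx-b^ry,\qquad \zeta=X-F(u),\qquad\eta=A(u)-Y.$$
All four lie in the Riemann--Roch space $\cL(mD)$. Moreover $\zeta\ne0$, since $X$ has a pole of order $m$, whereas the poles of $F(u)$ have order $m-1$. In $\K[u][T]$ we define
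\begin{align}
\Gamma&=(T+C)^{q+1}+\lambda FT^q-\lambda R=T^{q+1}+(C+\lambda F)T^q+C^qT+t^rR,\label{eq:Gamma}\\
L&=T+\ell,\qquad\text{where }\ \ell=C+\lambda F+\lambda^{1-q}B.\notag
\end{align}
The two forms of $\Gamma$ agree because $C^{q+1}=u^rR$. Since $\ell\equiv\lambda F\pmod{uh}$, the polynomial $\ell$ is coprime to $uh$.

\begin{lemma}\label{lem:Gamma}
The function $\Gamma(\eta)$ is divisible by $\zeta$ in $\K[x,y,z]$. Further, there is $\Gamma_1\in\K[u][T]$ with
\begin{equation}\label{eq:L}
\Gamma=L\,\Gamma_1+\lambda^{1-q^2}R^q\,(u-u_0^{q^n}).
\end{equation}
\end{lemma}
\begin{proof}
Let $\bar\xi_i=\xi_i(P)$. Then $X=\xi_0\wedge\bar\xi_n$, $Y=\xi_0\wedge\bar\xi_{n-2}$ and $\bar\xi_{n-2}\wedge\bar\xi_n=-w(P)^r$. Hence
$$-w(P)^r\xi_0=X\bar\xi_{n-2}-Y\bar\xi_n,\qquad -w(P)^{qr}\xi_1=X^q\bar\xi_{n-1}-Y^q\bar\xi_{n+1}.$$
Take the determinant of these two vectors, using \eqref{eq:wedge} and $w_3=w^{q+1}+1$. The result is
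$$\lambda=-X^{q+1}+(\lambda+1)XY^q+X^qY-Y^{q+1},$$
that is, $(X-Y)^{q+1}=\lambda(XY^q-1)$. Modulo $\zeta$ we have $X-Y\equiv\eta+C$ and $XY^q-1\equiv R-F\eta^q$. This proves the first claim.

By Lemma \ref{lem:poly}, $FC^q+R=F^{q+1}-1=F^qB+R^q$. Therefore
$$\Gamma=(T+C)^q(T+C+\lambda F)-\lambda(F^qB+R^q).$$
Substituting $T=-\ell$ gives $\Gamma(-\ell)=\lambda^{1-q^2}B^{q+1}-\lambda R^q$. As $B^{q+1}=uR^q$ and $\lambda^{q^2}=u_0^{q^n}$, this is \eqref{eq:L}.
\end{proof}

The next lemma shows that $\zeta$ realizes the fundamental equation of a maximal curve \cite[Chapter 10]{HKT}, and that $\ell$ detects whether $P$ is rational.

\begin{lemma}\label{lem:val}
We have $v(\eta)\ge r$, $v(\zeta)=M$ and $v(\ell)=\varepsilon$.
\end{lemma}
\begin{proof}
We have $w^{q+1}-u=z(z-c)^{q^n}$, and by the definition of $A$ and $F$,
\begin{align*}
\eta&=A(u)-A(w^{q+1})+(x-a)^rx-(y-b)^ry,\\
\zeta&=F(w^{q+1})-F(u)-(x-a)^{q^n}x+(y-b)^{q^n}y.
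\end{align*}
Thus $v(\eta)\ge r$ and $v(\zeta)\ge q^n$. Let $\Omega$ be the value of $w^{q^n}w_{n+1}+B(w^{q+1})$ at $P$. From \eqref{eq:curve} we get $dx/dz=-y^qw/z$ and $dy/dz=-x^qw/z$. Together with $F'=h^q$, this shows that $\zeta/(z-c)^{q^n}$ has the value $c^{-q^n}\Omega$ at $P$. On the other hand, $w_{n+1}=w^{qr}w_n+w_{n-1}$ gives $\ell(u_0)=w(P)^{r-q^n}\Omega$.

The function $\zeta$ has at most $\deg(mD)=q^n+1$ zeros. It vanishes at $(a^{q^{2n}},b^{q^{2n}},c^{q^{2n}})$, where its value is $\zeta(P)^{q^n}$. If $\varepsilon=0$, this point differs from $P$. Then $v(\zeta)=q^n$, so $\Omega\ne0$ and $v(\ell)=0$.

If $\varepsilon=1$, then $\bar\xi_{2n+1}=\bar\xi_1$ and $u_0\in\F_{q^n}$. By \eqref{eq:wedge}, $w_{n+1}(P)^{q^n}=\bar\xi_1\wedge\bar\xi_n=-w_{n-1}(P)^q$. Since $B(w^{q+1})=ww_{n-1}^q$, it follows that $\Omega^{q^n}=-B(u_0)+B(u_0)=0$. Hence $v(\zeta)=q^n+1$ and $v(\ell)\ge1$. In particular $v(R)=0$. Setting $T=0$ in \eqref{eq:L} gives $\ell\,\Gamma_1(0)=t^rR-\lambda^{1-q^2}R^qt$, which has valuation $1$. So $v(\ell)=1$.
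\end{proof}

\begin{lemma}\label{lem:theta}
The polynomial $\Gamma$ has a root $\theta\in\K[[t]]$ with $v(\theta-\eta)\ge q^n-q\sigma$ and $v(\theta)=r+\sigma$.
\end{lemma}
\begin{proof}
We have $v(\Gamma(\eta))\ge q^n>2q$, and $(\partial\Gamma/\partial T)(\eta)=(\eta+C)^q$ has valuation $q\sigma$. Hensel's lemma gives a root $\theta$ with $v(\theta-\eta)\ge q^n-q\sigma$, so $v(\theta)\ge r$. Now \eqref{eq:Gamma} shows that
$$v(C^q\theta+t^rR)\ge qr>r+(q+1)\sigma=v(t^rR).$$
Hence $v(C^q\theta)=v(t^rR)$, which means $v(\theta)=r+\sigma$.
\end{proof}

\subsection{A criterion for gaps}

The degree of an element of $\K(u)$ is the degree of its numerator minus that of its denominator. The \emph{weight} of $f=\sum_jf_jT^j\in\K(u)[T]$ is $\max_j(\deg f_j+js)$. We call $f$ \emph{integral} if its remainder modulo $\Gamma$ lies in $\K[u][T]$.

\begin{proposition}\label{prop:crit}
Let $1\le d\le q^2-1$, and let $f$ be integral of weight less than $ds$. If $v(f(\theta))<q^n-q\sigma$, then $(q^2-1-d)M+v(f(\theta))+1$ is a gap at $P$.
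\end{proposition}
\begin{proof}
The polynomial $\Gamma$ has the same weight $(q+1)s$ as its leading term, so reduction modulo $\Gamma$ does not increase weights. We may thus assume $f\in\K[u][T]$. Then $v(f(\eta))=v(f(\theta))$ by Lemma \ref{lem:theta}. If $u^kT^j$ occurs in $f$, then $j<d$ and $k\le(d-j)s-1$. The poles of $u^k\eta^j$ therefore have order at most
$$jm+(d-j)(m-1)-(q^2-q)\le dm-(q^2-q+1).$$
By \eqref{eq:dz}, the differential $\zeta^{q^2-1-d}f(\eta)\,dz$ is regular. By the Riemann--Roch theorem, its order at $P$ plus one is a gap.
\end{proof}

\section{The singular points and the numbers $\kappa$}\label{sec:local}

This section is purely local. We will apply it to the curve $\Gamma=0$ at the points where $T=h=0$.

Let $S=\K[[\tau]]$. Let $\Delta\in S[T]$ be monic of degree $q$, with $\Delta\equiv T^q\pmod\tau$ and $\Delta(0)\in\tau^{q+1}S^\times$. Put $\cA=S[T]/(\Delta)$ and $Q=T+\tau$, and assume that
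\begin{equation}\label{eq:cusp}
T^q=\mu\tau^qQ\quad\text{in }\cA,\text{ for some }\mu\in\cA^\times.
\end{equation}
An example is $\Delta=T^q-\tau^q(T+\tau)$. The ring $\cA$ is local with maximal ideal $(\tau,T)$, and $Q^q=\tau^q(1+\mu Q)$. Hence
\begin{equation}\label{eq:2q}
Q^{q-1}T^q\in\tau^{2q}\cA^\times.
\end{equation}
Let $V_j$ be the space of polynomials in $\K((\tau))[T]$ of degree less than $j$. We identify $V_q$ with the ring $\cA[1/\tau]$. For $0\le\alpha,\beta\le q-1$ let
$$\Lambda_{\alpha,\beta}=Q^{-\alpha}T^{-\beta}\cA\subset V_q.$$
By \eqref{eq:2q} we have $\cA\subseteq\Lambda_{\alpha,\beta}\subseteq\tau^{-2q}\cA$. For $1\le j\le q$ define the integer $k_j(\alpha,\beta)\ge0$ by
$$\{f(0)\mid f\in\Lambda_{\alpha,\beta}\cap V_j\}=\tau^{-k_j(\alpha,\beta)}S.$$
We compute these integers directly for $j\le q-\beta$, and obtain the others by duality.

\begin{lemma}\label{lem:jordan}
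Let $l=q-\beta$ and $1\le j\le l$. Then $k_j(\alpha,\beta)=\alpha-\Sigma_{l-j}(\alpha,l)+\Sigma_{l-j}(\alpha,l-1)$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:pade}
\Lambda_{\alpha,\beta}\cap V_l=\{f\in V_l\mid (Q^\alpha f\bmod T^l)\in S[T]\},
\end{equation}
where the product on the right is taken in $\K((\tau))[T]$. For $0\le i<l$ let $f_i=\tau^{-q}T^iQ^{q-\alpha}\bmod T^l$. Since $Q^q\equiv\tau^q\pmod{T^l}$, we have
$$\tau^qQ^\alpha f_i=\tau^qT^i+T^lg_i,$$
where $g_i\in\K[\tau,T]$ is zero or homogeneous of degree $i+\beta$. So the $f_i$ form an $S$-basis of the right side of \eqref{eq:pade} and a $\K((\tau))$-basis of $V_l$. In $\cA[1/\tau]$, equation \eqref{eq:cusp} gives
$$Q^\alpha T^\beta f_i=T^{i+\beta}+\mu Qg_i\in\cA.$$
The image of this element in $\cA/\tau\cA=\K[T]/(T^q)$ has lowest term $T^{i+\beta}$. These images are linearly independent. Hence a $\K((\tau))$-combination of the $f_i$ lies in $\Lambda_{\alpha,\beta}$ exactly when its coefficients lie in $S$. This proves \eqref{eq:pade}.

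For any $0\le j\le l\le q$ put
$$N(l,j)=\{f\in V_j\mid (Q^\alpha f\bmod T^l)\in S[T]\}\big/(V_j\cap S[T]).$$
We claim that $\dim_\K N(l,j)=\alpha l-\Sigma_{l-j}(\alpha,l)$. The lemma follows from this, because multiplication by $T$ and evaluation at $T=0$ give an exact sequence
$$0\to N(l-1,j-1)\to N(l,j)\to\tau^{-k_j(\alpha,\beta)}S/S\to0.$$

Let $W=\K[\tau,T]/(Q^\alpha,T^l)$, and let $W_k$ be the $\K[\tau]$-submodule generated by $1,T,\dots,T^{k-1}$. Multiplication by $Q^\alpha$ maps $N(l,l)$ isomorphically onto $W$, which has dimension $\alpha l$. Pair $f\in N(l,l)$ with $g\in W$ by taking the coefficient of $\tau^{-1}T^{l-1}$ in $fg$. Then $f$ is orthogonal to $\K[\tau]T^i$ exactly when its coefficient of $T^{l-1-i}$ lies in $S$. So the pairing is perfect, and $N(l,j)$ is the annihilator of $W_{l-j}$.

It remains to show that $\dim W_k=\Sigma_k(\alpha,l)$. As in \cite{II}, we use $W$ as a graded model of the tensor product. The operator $J_\alpha\otimes J_l-1$ is similar to multiplication by $(1+Q)(1-T)-1$ on $W$. This element is the image of $\tau=Q-T$ under the automorphism $Q\mapsto Q$, $T\mapsto T(1+Q)$. So the block sizes of $J_\alpha\otimes J_l$ are the dimensions of the cyclic summands of the $\K[\tau]$-module $W$. This module is graded, and $W/\tau W=\K[T]/(T^{\min(\alpha,l)})$. It is therefore a direct sum of graded cyclic modules, one generated in each degree $0,\dots,\min(\alpha,l)-1$, and $W_k$ is the sum of those generated in degree less than $k$. Their dimensions are non-increasing, because multiplication by $T$ maps $W_k/W_{k-1}$ onto $W_{k+1}/W_k$. Thus $\dim W_k=\Sigma_k(\alpha,l)$.
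\end{proof}

\begin{lemma}\label{lem:dual}
For $1\le j\le q$ we have $k_j(\alpha,\beta)+k_{q+1-j}(q-1-\alpha,q-1-\beta)=q-1$.
\end{lemma}
\begin{proof}
Call the two numbers $k$ and $k^*$, and the two lattices $\Lambda$ and $\Lambda^*$. Let $\varphi:V_q\to\K((\tau))$ take the coefficient of $T^{q-1}$. The form $\varphi(fg)$ is perfect on $\cA$. By \eqref{eq:2q}, the form $\langle f,g\rangle=\tau^{2q}\varphi(fg/T)$ is then a perfect pairing $\Lambda\times\Lambda^*\to S$. If $f\in V_j$ and $g\in V_{q+1-j}$, then $fg$ has degree at most $q-1$. Since $\varphi(1/T)=-1/\Delta(0)$, we get in this case
\begin{equation}\label{eq:pair}
\langle f,g\rangle=-\frac{\tau^{2q}}{\Delta(0)}f(0)g(0).
\end{equation}
This implies $k+k^*\le q-1$.

The module $\Lambda\cap V_j$ is a direct summand of $\Lambda$. So the linear form $f\mapsto\tau^kf(0)$ on it extends to a map $\Lambda\to S$, which equals $\langle\,\cdot\,,g\rangle$ for some $g\in\Lambda^*$. Then $g$ is orthogonal to $TV_{j-1}$. By \eqref{eq:pair} and a dimension count, the orthogonal complement of $TV_{j-1}$ is $V_{q+1-j}$. Hence $g\in V_{q+1-j}$, and \eqref{eq:pair} shows that $g(0)\in\tau^{k-(q-1)}S^\times$. Thus $k^*\ge q-1-k$.
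\end{proof}

Comparing the two lemmas with \eqref{eq:kappa} gives the following.

\begin{proposition}\label{prop:kappa}
We have $\kappa(\alpha,\beta,\delta)=k_\delta(\alpha,\beta)$ if $\beta+\delta<q$, and $\kappa(\alpha,\beta,\delta)=k_{\delta+1}(\alpha,\beta)$ if $\beta+\delta\ge q$. In particular $0\le\kappa\le q-1$.
\end{proposition}

\begin{observation}\label{obs:kappa}
The following formula of Iima and Iwamatsu \cite[Theorem 2.2.9]{II} (see also \cite[Section 4]{GPX}) evaluates $\kappa$. It is not needed in the proofs. Let $1\le a\le b$, and let $0=j_0<j_1<\dots<j_N=a$ be the integers $j\in[0,a]$ for which $p$ does not divide
$$\prod_{i=0}^{j-1}\binom{a+b-2j+i}{b-j}\Big/\binom{b-j+i}{b-j}.$$
Then $J_a\otimes J_b$ has $j_i-j_{i-1}$ blocks of size $a+b-j_i-j_{i-1}$, for $i=1,\dots,N$.

If $a,b\le p$, then the $i$-th largest block has size $p$ for $i\le a+b-p$ and size $a+b+1-2i$ otherwise \cite[Theorem 1]{Ren}. So for prime $q$ and $\beta+\delta<q$,
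$$\kappa(\alpha,\beta,\delta)=\begin{cases}\max(0,\alpha+\beta+\delta-q)&\text{if }\alpha+\delta\le q,\\ \alpha&\text{if }\alpha+\delta>q.\end{cases}$$
This formula does not extend to all prime powers: for $q=4$ one has $\kappa(2,2,1)=2$.
\end{observation}

\section{The Weierstrass semigroup $H(P)$ for $P\notin\cX_n(\F_{q^2})$}\label{sec:gaps}

We show first that the set $G$ of Theorem \ref{main} consists of gaps, and then that it has $g(\cX_n)$ elements. For $0\le\alpha,\beta\le q-1$ write
$$\nu=\alpha q+\beta,\qquad \kappa_0=\sigma q\,\chi(\alpha+\beta\ge q),\qquad r_\nu=r+\sigma-\sigma q\,\chi(\alpha+\beta=q-1).$$
For all three types of points, the interval $I(\alpha,\beta,\delta)$ starts at $\sigma\beta-\kappa_0+\varepsilon\chi(\delta\le\alpha)$, and the number of integers in it is
\begin{equation}\label{eq:length}
|I|=\begin{cases}E-\sigma\kappa+\kappa_0&\text{if }1\le\delta<q,\\ r_\nu&\text{if }\delta\ge q.\end{cases}
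\end{equation}
The right side is non-negative because $e\ge\sigma$.

\subsection{The elements of $G$ are gaps}

Fix $\alpha$, $\beta$ and $\delta\ge1$. Put
$$\phi=T^q/B,\qquad\Theta=\phi^\alpha T^\beta.$$
Then $\Theta$ has weight $(\alpha(q-1)+\beta)s$, and Lemma \ref{lem:theta} gives
\begin{equation}\label{eq:vTheta}
v(\Theta(\theta))=\nu r+\sigma\beta.
\end{equation}

Let $\rho$ be a root of $uh$, and put $S_\rho=\K[[u-\rho]]$. We have $\Gamma\equiv T^q(T+\lambda F)\pmod{uh}$. By Hensel's lemma $\Gamma=\Delta_\rho\cdot(T-\omega_\rho)$, with $\omega_\rho\in S_\rho^\times$ and $\Delta_\rho\equiv T^q\pmod{u-\rho}$. Thus
\begin{equation}\label{eq:split}
S_\rho[T]/(\Gamma)\cong\cA_\rho\times S_\rho,\qquad\text{where }\cA_\rho=S_\rho[T]/(\Delta_\rho).
\end{equation}
The element $T+C+\lambda F$ is a unit of $\cA_\rho$. Since $C^q=u^{(q-1)s}B$ and $R=hB$, equation \eqref{eq:Gamma} shows that modulo $\Delta_\rho$,
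\begin{equation}\label{eq:phi}
\phi=-\frac{u^{(q-1)s}T+t^rh}{T+C+\lambda F}\in\cA_\rho.
\end{equation}

We call $f\in\K(u)[T]$ \emph{good} if $uh^{2q}f\in\K[u][T]$ and if, for every root $\rho$ of $uh$, the class of $\Theta f$ modulo $\Delta_\rho$ lies in $\cA_\rho$. By \eqref{eq:phi}, the condition at $\rho$ is automatic when the coefficients of $f$ have no pole at $\rho$. The good polynomials form a module over $\K[u][T]$. If $\beta+\delta\ge q$, then $T^\delta/B$ is good, because $\Theta T^\delta/B=\phi^{\alpha+1}T^{\beta+\delta-q}$.

\begin{lemma}\label{lem:good}
If $f$ is good, then $\Theta Lf$ is integral.
\end{lemma}
\begin{proof}
The only possible finite poles of the remainder of $\Theta Lf$ modulo $\Gamma$ are the roots $\rho$ of $uh$. At such a root we check both factors of \eqref{eq:split}. The first is covered by the definition. For the second, \eqref{eq:L} gives $\Gamma_1\equiv T^q\pmod{uh}$, so $\Gamma_1(\omega_\rho)$ is a unit. Then \eqref{eq:L} shows that $L(\omega_\rho)\in R^qS_\rho$. As $R^q/B^\alpha=B^{q-\alpha}h^q$ is divisible by $uh^{2q}$, we get $(\Theta Lf)(\omega_\rho)\in S_\rho$.
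\end{proof}

In this subsection we set $\kappa=0$ if $\delta\ge q$. Define
$$\Pi=t^{\kappa_0}(h/t^\sigma)^\kappa\in\K[u],\qquad\text{so that}\quad\deg\Pi=\kappa_0+\kappa(e-\sigma).$$

\begin{lemma}\label{lem:lift}
Let $g\in\K[u]$ have degree less than $(\delta-1)s+\deg\Pi$. Then there is a good $f$ of weight less than $(\delta-1)s$ such that $f(0)=g/\Pi$ and all coefficients of $f$ have valuation $v\ge-q\sigma$. If $\delta\ge q$, one can take $f=g/\Pi$.
\end{lemma}
\begin{proof}
Write $g/\Pi$ as the sum of a polynomial and of its principal parts $g_\rho$ at the roots $\rho$ of $\Pi$. It suffices to find $f$ for each summand. The polynomial part is good and has degree less than $(\delta-1)s$. For a principal part there are two cases.

\medskip\noindent
{\bf Case 1. $\rho=u_0$.} Here $\sigma=1$, $\alpha+\beta\ge q$ and $\kappa_0=q$. Modulo $t^q\cA_\rho$, the element $\phi$ is a multiple of $T$ by \eqref{eq:phi}, and $T^q=B\phi\equiv0$. So $\Theta\in t^q\cA_\rho$. Hence $f=g_\rho$ is good, and its weight is negative.

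\medskip\noindent
{\bf Case 2. $\rho\ne u_0$.} Here $\delta<q$ and $h(\rho)=0$. Then $\tau=t^rh/u^{(q-1)s}$ is a uniformizer of $S_\rho$. By \eqref{eq:phi}, $\phi$ is a unit multiple of $T+\tau$ in $\cA_\rho$. Since $T^q=B\phi$ and $\Gamma(0)=t^rR$, the polynomial $\Delta_\rho$ satisfies the assumptions of Section \ref{sec:local}, and $\Lambda_{\alpha,\beta}=\Theta^{-1}\cA_\rho$.

The pole of $g_\rho$ has order at most $\kappa$. By Proposition \ref{prop:kappa} there is $f\in\Lambda_{\alpha,\beta}$ with $f(0)=g_\rho$, whose degree in $T$ is at most $\delta-1$ if $\beta+\delta<q$ and at most $\delta$ otherwise. Replace every coefficient of $f$ by its principal part in $u-\rho$. This changes $f$ by an element of $\cA_\rho$ and leaves $f(0)$ unchanged. The coefficients are now rational functions of negative degree, with no poles except one of order at most $2q$ at $\rho$. So $f$ is good, and its terms of degree at most $\delta-1$ in $T$ have weight less than $(\delta-1)s$.

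If $\beta+\delta\ge q$, there may also be a term $f_\delta T^\delta$. Let $\psi$ be the polynomial part of $Bf_\delta$, and subtract the good polynomial $\psi T^\delta/B$ from $f$. The new coefficient of $T^\delta$ has degree less than $-s$ and valuation at least $-v(B)=-q\sigma$, as required.
\end{proof}

\begin{proposition}\label{prop:gaps}
Every element of $G$ is a gap at $P$.
\end{proposition}
\begin{proof}
Let $d=\alpha(q-1)+\beta+\delta\le q^2-1$, and let $\gamma\in I$. Write
$$\gamma=\sigma\beta-\kappa_0+\varepsilon\chi(\delta\le\alpha)+j,\qquad 0\le j<|I|.$$
We have $j<(\delta-\chi(\delta\le\alpha))s+\deg\Pi$. For $\delta<q$ the right side equals $|I|$, and for $\delta\ge q$ we use $|I|\le r+\sigma\le qs$.

If $\delta\le\alpha$, put $g_1=t^j$ and $g_2=0$. If $\delta>\alpha$, use that $\ell$ is coprime to $B^\alpha\Pi$ to write
$$t^j=\ell g_1+B^\alpha\Pi g_2,\qquad g_1,g_2\in\K[u],\quad\deg g_1<\alpha s+\deg\Pi.$$
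In both cases $\deg g_1<(\delta-1)s+\deg\Pi$ and $\deg(B^\alpha g_2)<\delta s$. Take $f$ for $g=g_1$ as in Lemma \ref{lem:lift}, and put
$$\Psi=\Theta\,(Lf+B^\alpha g_2)=\Theta Lf+T^\nu g_2.$$
This polynomial has weight less than $ds$, and it is integral by Lemma \ref{lem:good}. Moreover,
\begin{equation}\label{eq:Psi}
\frac{\Psi(\theta)}{\Theta(\theta)}=\frac{\ell g_1+B^\alpha\Pi g_2}{\Pi}+\Bigl(\theta f(\theta)+\ell\cdot\bigl(f(\theta)-f(0)\bigr)\Bigr).
\end{equation}
By Lemma \ref{lem:val}, the first term has valuation $j-\kappa_0+\varepsilon\chi(\delta\le\alpha)=\gamma-\sigma\beta$. We check that the second has larger valuation. If $\delta\ge q$, it equals $\theta g_1/\Pi$, of valuation at least $r+\sigma-\kappa_0>j-\kappa_0$. If $\delta<q$, its valuation is at least $r+\sigma-q\sigma$, while
$$\gamma-\sigma\beta<E-\sigma\kappa+\chi(\delta\le\alpha)\le\delta s+\kappa(e-\sigma)\le(q-1)(s+e-\sigma)=r-1+\sigma-q\sigma.$$
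Hence \eqref{eq:vTheta} and \eqref{eq:Psi} give $v(\Psi(\theta))=\nu r+\gamma$.

To apply Proposition \ref{prop:crit} we still need $\nu r+\gamma<q^n-q\sigma$. If $\sigma=0$, this follows from $\gamma<r$. Let $\sigma=1$. If $\nu\le q^2-2$, then $\gamma<r+q$ gives $\nu r+\gamma<q^n-r+q\le q^n-q$. If $\nu=q^2-1$, then $d\le q^2-1$ forces $\delta\le q-1=\alpha$. So $\gamma<\beta+(q-2)s+(q-1)(e-1)=r-1-s<r-q$. In all cases $(q^2-1-d)M+\nu r+\gamma+1$ is a gap.
\end{proof}

\subsection{The set $G$ has $g(\cX_n)$ elements}

Put $b_\nu=\nu r+\sigma\beta-\kappa_0$. Then $b_0=0$ and
$$b_\nu+r_\nu=(\nu+1)r+\sigma\bigl(\beta+1-q\chi(\alpha+\beta+1\ge q)\bigr).$$
This equals $b_{\nu+1}$ for $\nu<q^2-1$, and $q^n$ for $\nu=q^2-1$. So the intervals $[b_\nu,b_\nu+r_\nu)$ partition $[0,q^n)$.

\begin{proposition}\label{prop:count}
We have $\nu r+I(\alpha,\beta,\delta)\subseteq[b_\nu,b_\nu+r_\nu)$ and $|G|=g(\cX_n)$.
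\end{proposition}
\begin{proof}
For $0\le\nu\le q^2-1$ and $1\le d\le q^2-1$ let $\delta=d-\alpha(q-1)-\beta$. Put $c(\nu,d)=|I(\alpha,\beta,\delta)|$ if $\delta\ge1$, and $c(\nu,d)=0$ otherwise. Consider the involution $(\nu,d)\mapsto(\nu^*,d^*)=(q^2-1-\nu,q^2-d)$. It sends $(\alpha,\beta,\delta)$ to $(q-1-\alpha,q-1-\beta,q-\delta)$ and preserves $r_\nu$.

Suppose that $1\le\delta\le q-1$. Then $\kappa+\kappa^*=q-1$, and exactly one of $\delta\le\alpha$ and $\delta^*\le\alpha^*$ holds. Therefore
\begin{equation}\label{eq:EE}
E+E^*=(q-1)(s+e)=r-1.
\end{equation}
Also $\kappa_0+\kappa_0^*=\sigma q\,\chi(\alpha+\beta\ne q-1)$. So \eqref{eq:length} gives $c(\nu,d)+c(\nu^*,d^*)=r_\nu-1$. For any other $\delta$, one of $c(\nu,d)$ and $c(\nu^*,d^*)$ is $0$ and the other is $r_\nu$.

If $\delta<q$, the interval $\nu r+I$ starts at $b_\nu$ or $b_\nu+1$ and has at most $r_\nu-1$ elements. If $\delta\ge q$, it equals $[b_\nu,b_\nu+r_\nu)$. This proves the inclusion. As $M\ge q^n$, different tuples $(i,\alpha,\beta,\gamma)$ give different elements of $G$. Thus $|G|=\sum_{\nu,d}c(\nu,d)$. For each $\nu$, all the values $\delta=1,\dots,q-1$ occur as $d$ runs from $1$ to $q^2-1$. Consequently
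$$2|G|=\sum_{\nu}\bigl((q^2-1)r_\nu-(q-1)\bigr)=(q^2-1)q^n-q^2(q-1)=2g(\cX_n).$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There are exactly $g(\cX_n)$ gaps at $P$. By Propositions \ref{prop:gaps} and \ref{prop:count}, they are the elements of $G$.
\end{proof}

\section{Weierstrass points and generators}\label{sec:cons}

\begin{observation}\label{obs:mult}
Let $P\notin\cX_n(\F_{q^2})$, and take $i=0$ in Theorem \ref{main}. Then $\delta\ge q$ unless $\alpha=\beta=q-1$. In that case $\delta=\kappa=q-1$ and $E=r-1-s$. So the multiplicity of $H(P)$, that is, its least positive element, is $q^n+1-r$ if $P$ is $\F_{q^{2n}}$-rational and $q^n-s$ otherwise. At the other end, $i=q^2-2$ forces $(\alpha,\beta,\delta)=(0,0,1)$. Hence the largest gap is $(q^2-2)M+s$.
\end{observation}

\begin{proof}[Proof of Corollary \ref{cor:W}]
By Theorem \ref{main}, $q^n+1\in H(P)$ exactly when $P\in\cX_n(\F_{q^{2n}})$. The semigroups at $\cO_1$ and $\cO_2$ have multiplicity $mq=q^n+1-m<q^n+1-r$, so they differ from the semigroup at the other rational points. Their next elements are $mq+q^2-q$ and $q^n+1-s$. These agree only for $s=1$, that is, for $n=3$, and then the two semigroups coincide.

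It remains to compare the points of $\cS$ with the generic points when $n\ge5$. Let $q\ge3$. The number $(q^2-3)q^n+r+1$ is a generic gap, obtained from $(\alpha,\beta,\delta)=(0,1,1)$ and $\gamma=0$. At a point of $\cS$ we have $b_1=r+1$, so it could only arise from $(\alpha,\beta,\delta)=(0,0,2)$ and $\gamma=r$. This is impossible, since $E\le r-1$ by \eqref{eq:EE}.

For $q=2$ we have $\kappa(\alpha,\beta,1)=\beta$ and $r=s+e+1$. The last two rows of the table in Theorem \ref{main} then both give
$$G=\{1,\dots,2^n-s-1\}\cup\{2^n+1,\dots,2^n+2^{n-1}-1\}\cup\{2^{n+1}+1,\dots,2^{n+1}+s\}.$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gens}]
Let $n=3$, so that $r=q$, $s=1$ and $e=0$, and let $H$ be the generic semigroup. Write a positive integer as $dq^3-k$, with $d\ge1$ and $k=\alpha q^2+\beta q+\gamma$ in base $q$. Put $\delta=d-\alpha(q-1)-\beta$. In the notation of Proposition \ref{prop:count},
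$$dq^3-k=(d-1)q^3+\nu^*q+(q-1-\gamma)+1.$$
By Theorem \ref{main} and \eqref{eq:EE}, this is a gap exactly when $\delta\le0$, or when $1\le\delta<q$ and $\gamma>\delta-\chi(\delta\le\alpha)$. So the least positive element of $H$ congruent to $-k$ modulo $q^3$ is
$$a(k)=\bigl(\alpha(q-1)+\beta+\gamma+\chi_k\bigr)q^3-k,\qquad\text{where }\chi_k=\chi(\gamma\le\alpha).$$
Every minimal generator is one of the $a(k)$. The element $a(0)=q^3$ is a minimal generator, since the multiplicity is $q^3-1$. For $k\ne0$, the element $a(k)$ fails to be one exactly when $a(k)=a(k_1)+a(k_2)$ for some $0<k_1,k_2<q^3$.

Let $k_1+k_2\equiv k\pmod{q^3}$, let $\alpha_i,\beta_i,\gamma_i$ be the digits of $k_i$, and let $c_0,c_1,c_2\in\{0,1\}$ be the successive carries in the addition. Then
$$\frac{a(k_1)+a(k_2)-a(k)}{q^3}=(q-1)c_0+c_1+(q^2-q-1)c_2+\chi_{k_1}+\chi_{k_2}-\chi_k.$$
For $q\ge3$ this vanishes exactly when $c_0=c_2=0$ and $c_1+\chi_{k_1}+\chi_{k_2}=\chi_k$.

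If $\gamma=0$, these conditions force $\gamma_1=\gamma_2=0$, so $\chi_{k_1}=\chi_{k_2}=1$, a contradiction. If $\gamma=\alpha+1$, they force $c_1=0$ and $\gamma_i>\alpha_i$ for $i=1,2$, so $\gamma\ge\alpha+2$, again a contradiction. For every other $\gamma$ they hold with $k_1=1$ and $k_2=k-1$. The minimal generators are therefore the $a(k)$ with $\gamma=0$ or $\gamma=\alpha+1$. These are the two families in the statement.
\end{proof}

For $q=3$ and $q=4$ this gives $15$ and $28$ generators, as computed in \cite{BM1}. For $q=2$ there are five \cite{BM1}.

\begin{example}
Let $q=3$ and $n=5$. Then $g(\cX_5)=963$, $r=27$, $s=10$ and $e=3$. The gaps are the numbers $iM+k+1$ with $k$ in the following ranges.
\begin{center}\small
\begin{tabular}{c|l|l|l}
$i$ & $\cX_5(\F_{3^{10}})\setminus\cX_5(\F_9)$, $M=244$ & $\cS$, $M=243$ & generic, $M=243$\\ \hline
0 & 0--215, 217--232 & 0--231 & 0--231\\
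1 & 0--188, 190--205, 217--222 & 0--203, 215--221 & 0--204, 216--221\\
2 & 0--160, 163--178, 190--192 & 0--160, 162--175, 187--191 & 0--160, 162--177, 189--191\\
3 & 0--133, 136--141 & 0--132, 134--140 & 0--133, 135--140\\
4 & 0--79, 81--100 & 0--79, 81--100 & 0--79, 81--100\\
5 & 0--49, 54--63 & 0--49, 56--65 & 0--49, 54--63\\
6 & 0--19, 27--36 & 0--19, 28--37 & 0--19, 27--36\\
7 & 0--9 & 0--9 & 0--9
\end{tabular}
\end{center}
\end{example}

The table below collects the invariants from Observation \ref{obs:mult}. Two related problems are not treated here: the minimal generators of these semigroups for $n\ge5$, and the analogue of Theorem \ref{main} for the curves of \cite{GGS} with $n\ge5$.

\begin{center}
\begin{tabular}{l|l|l}
$P$ & multiplicity & largest gap\\ \hline
$P\in\cX_n(\F_{q^{2n}})\setminus\cX_n(\F_{q^2})$ & $q^n-q^{n-2}+1$ & $(q^2-2)(q^n+1)+s$\\
$P\notin\cX_n(\F_{q^{2n}})$ & $q^n-s$ & $(q^2-2)q^n+s$
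\end{tabular}
\end{center}

\end{document}
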